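\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb R}
\def\ssm{\smallsetminus}
\def\supp{\operatorname{supp}}
\def\e{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defini}[theorem]{Definition}
\newenvironment{definition}{\begin{defini}\em}{\end{defini}}
\newtheorem{rema}[theorem]{Remark}
\newenvironment{remark}{\begin{rema}\em}{\end{rema}}
\newenvironment{proof}{{\noindent\sc Proof: }}{\mbox{ }\hfill$\Box$\vspace{1.5ex}\par}

\title{\bf\Large Foliations by Euclidean spaces and\\ their leaf spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract\,:}
We consider smooth foliations whose leaves are diffeomorphic to $\R^k$ and whose leaf space is a $q$-dimensional manifold, not necessarily Hausdorff. For $k\ge q+2$ we classify them completely: those with a given leaf space correspond bijectively to the vector bundles of rank $k$ on one fixed manifold. The proof rests on a homotopy property of sections that go to infinity. This property also holds for $k=2$ when the leaf space is one-dimensional and simply connected. We thus obtain a proof of Palmeira's theorem in dimension three that does not use the extension of infinite braids, as asked for by Tsuboi. Finally we show by an example that the classification fails whenever $2\le k\le q+1$.

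\section{Introduction}

The leaf space of a foliation of the plane is a simply connected one-dimensional manifold, which is usually not Hausdorff (cf. \cite{HR}). It does not determine the foliation by itself, as one must also know the order in which non-separated leaves are arranged (cf. \cite{K}, \cite{HR}). Palmeira's theorem \cite{P} says that this extra information disappears in higher dimensions. Namely, a foliation of a simply connected $n$-manifold, $n\ge3$, by leaves diffeomorphic to $\R^{n-1}$ is determined by its leaf space. The case $n=3$ is basic in the theory of taut foliations, where it describes the universal cover.

In the problem list \cite[\S2.6]{NY}, Tsuboi points out a difficulty in precisely this case. Palmeira's proof uses a proposition saying that an infinite braid extends to an isotopy of the plane, and that proposition has counterexamples. For this reason Tsuboi's thesis \cite{T}, which proves a weaker result for $n=4$ and $n\ge6$, excludes $n=3$. He asks for another argument showing that the leaf space determines the foliation.

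In this paper we give such an argument and determine how far the theorem extends to arbitrary codimension and arbitrary leaf spaces. Let $L$ be a $q$-dimensional manifold, Hausdorff or not, and consider the foliations by copies of $\R^k$ with leaf space $L$. An obvious invariant is the bundle tangent to the leaves. We prove that, for $k\ge q+2$, this is the only invariant and that every bundle occurs (Theorem~\ref{thclass}). In particular, a contractible manifold with such a foliation is a Euclidean space and the foliation is determined by $L$ (Corollary~\ref{corcontr}). The bound is optimal. If $2\le k\le q+1$, there are two foliations with the same leaf space and trivial tangent bundles that are not even topologically conjugate (Theorem~\ref{thex}). Foliations of $3$-manifolds by planes, where $q=1$ and $k=2$, are thus outside the range, and for them linking of branches does give a further invariant. We show that it causes no obstruction if $L$ is simply connected, which proves Palmeira's theorem for all $n\ge3$ (Theorem~\ref{thP}).

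The method is to construct a conjugacy over one chart of $L$ at a time. The obstruction to extending it over a new chart is concentrated near the leaves of that chart that are not yet covered. There it reduces to comparing two sections that go to infinity. We remove it by isotopies that fix a prescribed compact set, so that the successive conjugacies converge. Only finitely many branches are involved at each step and no infinite braid appears.

The statement of Theorem~\ref{thP} is due to Palmeira and only the proof is ours. For other treatments of the product structure in dimension three we refer to \cite{GK} and \cite[Appendix D]{CC}. When $L$ is Hausdorff, our classification follows from a theorem of Meigniez \cite{M}, which extends a lemma of \cite{P} and which we use as the local input. To our knowledge, Theorem~\ref{thclass} for a general non-Hausdorff $L$ and Theorem~\ref{thex} are new. The radial expansion in Section~\ref{secext} and the passage to the limit over compact sets are standard devices from engulfing theory (cf. \cite{S}). We work in the $C^\infty$ category, and we do not classify the foliations with $k\le q+1$ other than those in Palmeira's theorem.
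\medskip

The paper is organized as follows. In Section~\ref{secfib} we fix the terminology and construct the tubes used throughout. In Section~\ref{secprop} we study sections that go to infinity. This is the only place where the dimensions play a role. In Section~\ref{secext} we prove the extension result and deduce uniqueness. Existence and the classification are in Section~\ref{secclass}, and Palmeira's theorem is in Section~\ref{secP}. The example is given in Section~\ref{secex}.

\section{Fibrations by Euclidean spaces}\label{secfib}

Manifolds are $C^\infty$, second countable and Hausdorff. A {\em base} is a second countable space $L$ with a $C^\infty$ atlas, not assumed to be Hausdorff. Its dimension is denoted by $q\ge1$. We write $D_R$ for the closed ball of radius $R$ about $0$ in $\R^k$. For approximation, transversality and isotopy extension we refer to \cite{Hi}.

A {\em chart} of $L$ is an open set $O$ with a diffeomorphism onto $\R^q$. The closed unit ball $B$ of a chart is called a {\em cell}. We denote by $B^\circ$ the open unit ball and by $B^+$ the closed ball of radius $2$. Note that a cell is compact, but need not be closed in $L$.

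\begin{definition}
An {\em $\R^k$-fibration} over $L$ is a surjective submersion $p:M\to L$, where $M$ is a manifold and each fiber is diffeomorphic to $\R^k$.
\end{definition}

The fibers form a foliation with leaf space $L$. Conversely, suppose a foliation has leaves diffeomorphic to $\R^k$ and each point lies on a transversal that meets every leaf at most once. Then these transversals make the leaf space a base, and the projection is an $\R^k$-fibration.

For $W\subset L$ we set $M_W=p^{-1}(W)$, and we denote by $V_M$ the bundle tangent to the fibers. If $M'$ is another fibration and $W$ is open, an {\em isomorphism over $W$} is a diffeomorphism $M_W\to M'_W$ that commutes with the projections.

\paragraph{Local structure\,:}
By \cite[Corollary 31]{M}, a surjective submersion between Hausdorff manifolds whose fibers are diffeomorphic to $\R^k$ is a locally trivial smooth fiber bundle. Hence $M$ has smooth sections over every Hausdorff open set of $L$, and we have\,:

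\begin{lemma}\label{lemloc}
Let $s$ be a smooth section over a Hausdorff open set $X\subset L$. There is an isomorphism $s^*V_M\to M_X$ over $X$ that sends the zero section to $s$ and whose derivative along the fibers is the identity on the zero section. In particular, $M_O\simeq O\times\R^k$ for every chart $O$.
\end{lemma}

\begin{proof}
Such isomorphisms exist locally. Two of them differ by a family of diffeomorphisms $g$ of vector spaces with $g(0)=0$ and $dg(0)=I$. The maps $v\mapsto g(wv)/w$, $0\le w\le1$, join $g$ smoothly to the identity. Letting $w$ be a cut-off function on $X$, we patch the local isomorphisms one after another along a locally finite covering.
\end{proof}

\paragraph{Tangential structures\,:}
Let $Q\to L$ be an $\R^l$-fibration. The continuous maps $M\to Q$ over $L$ are the sections of $M\times_LQ\to M$, a fiber bundle with fiber $\R^l$. Thus they exist and are unique up to homotopy over $L$. Exchanging $M$ and $Q$, we see that they are homotopy equivalences.

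Let $E$ be a real vector bundle of rank $k$ on $Q$. We also allow $Q=L$ and $E=L\times\R^k$, in which case $l=0$. Let $J\to M$ be the bundle whose fiber at $x$ consists of the pairs $(y,A)$, where $y\in Q$ lies over $p(x)$ and $A:(V_M)_x\to E_y$ is a linear isomorphism. Its typical fiber is $\R^l\times GL_k(\R)$.

\begin{definition}
An {\em $E$-structure} on $M$ is a continuous section of $J$. If $Q=M'$ is an $\R^k$-fibration and $E=V_{M'}$, we call it a {\em formal isomorphism} from $M$ to $M'$.
\end{definition}

An isomorphism $\Phi$ over $W$ and its derivative along the fibers define a formal isomorphism $j\Phi$ on $M_W$.

\paragraph{Tubes\,:}
A compact subset of $M_O$ is closed in $M$, since $M$ is Hausdorff. The following lemma provides tubes of unbounded radius with a similar property.

\begin{lemma}\label{lemtube}
Let $O$ be a chart and identify $M_O$ with $O\times\R^k$. Let $Z\subset O$ be compact, $W\subset L$ an open set disjoint from $Z$ and $K\subset M_W$ compact. There is a continuous function $r:O\to[0,\infty]$, with compact support in any given neighborhood of $Z$ and with $r^{-1}(\infty)=Z$, such that
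\[
T=\{\,(t,v)\mid t\in\supp r,\ |v|\le r(t)\,\}
\]
is disjoint from $K$ and meets each compact subset of $M_W$ in a compact set. In particular $T\cap M_W$ is closed in $M_W$. The same $r$ may be chosen for two fibrations.
\end{lemma}

\begin{proof}
Let $K\subset C_1\subset C_2\subset\cdots$ be compact sets whose interiors cover $M_W$. As $Z\times D_j$ is compact and disjoint from $C_j$, there is a compact neighborhood $Z_j$ of $Z$ in $O$ with $(Z_j\times D_j)\cap C_j=\emptyset$. We may assume that $Z_1$ is as small as we wish, that $Z_{j+1}\subset\operatorname{Int}Z_j$ and that $\bigcap Z_j=Z$. For two fibrations we impose both conditions on $Z_j$.

Take continuous functions $\chi_j:O\to[0,1]$, supported in $Z_j$ and equal to $1$ on $Z_{j+1}$, and set $r=\sum\chi_j$. On $Z_j\ssm Z_{j+1}$ we have $j-1\le r\le j$, so that the points of $T$ over this set are not in $C_j$. Hence $T\cap C_1=\emptyset$, and $T\cap C_j$ is a closed subset of the compact set $Z_1\times D_j$.
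\end{proof}

\section{Proper sections}\label{secprop}

In this section $B_1,\dots,B_n$ and $B$ are cells in charts $O_1,\dots,O_n$ and $O$, and $M$ is an $\R^k$-fibration over an open subset of $L$ containing the $O_i$. We set
\[
W=B_1^\circ\cup\dots\cup B_n^\circ,\qquad N=W\cap B^+.
\]
Thus $N$ is a Hausdorff $q$-manifold, possibly with boundary.

A section $s:N\to M_W$ is {\em proper} if it is a proper map into $M_W$. A {\em proper homotopy} is a proper map $H:N\times[0,1]\to M_W$ with $pH(t,u)=t$. A map within distance $1$ of a proper one, for a complete Riemannian metric on $M_W$, is again proper. Hence proper sections, and proper homotopies between smooth sections, may be made smooth by approximation.

\subsection{General position}

\begin{lemma}\label{lemgen}
{\bf 1.} If $k\ge q+1$, there is a proper section on $N$.
\smallskip

\noindent
{\bf 2.} If $k\ge q+2$, any two proper sections $s_0$ and $s_1$ on $N$ are properly homotopic.
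\end{lemma}

\begin{proof}
We prove the second statement. The proof of the first is obtained by deleting the parameter $u$ and the functions $h_0$, $h_1$ below.

Set $W_i=B_1^\circ\cup\dots\cup B_i^\circ$. We say that a homotopy $H$ of sections is proper over $W_i$ if $H^{-1}(C)$ is compact for every compact $C\subset M_{W_i}$. Since the fibers are contractible, there is a homotopy from $s_0$ to $s_1$, and it is proper over $W_0=\emptyset$. Assuming that $H$ is proper over $W_{i-1}$, we modify it so that it becomes proper over $W_i$.

Identify $M_{O_i}$ with $O_i\times\R^k$. Let $r$ and $T$ be given by Lemma~\ref{lemtube} for the compact set $Z=B_i\ssm W_{i-1}$ and the open set $W_{i-1}$. Over $N\cap O_i$ we write $H(t,u)=(t,h(t,u))$ and $s_j(t)=(t,h_j(t))$. Take a proper continuous function $\rho:N\to[0,\infty)$ and set
\[
\mu=\min(r,\rho,|h_0|,|h_1|),\qquad
\Omega=\{\,(t,u)\mid t\in N\cap O_i,\ |h(t,u)|<\mu(t)\,\}.
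\]
The set $\Omega$ is open and does not meet $u=0$ or $u=1$. Its dimension is $q+1<k$. By transversality there is a continuous map $\tilde h:\Omega\to\R^k\ssm\{0\}$ with $|\tilde h-h|<\mu-|h|$. We define $H'$ by replacing $h$ on $\Omega$ with
\[
h'=\mu\,\tilde h/|\tilde h|
\]
and leaving $H$ unchanged elsewhere. Over $N\cap O_i$ we then have $|h'|=\max(|h|,\mu)$.

First we check that $H'$ is continuous. Over $N\cap O_i$ this follows from the inequality $|h'-h|\le3(\mu-|h|)$ on $\Omega$. Near a point $t\in N\ssm O_i$ the function $\rho$ is bounded by some $R$, so that there $H$ sends $\Omega$ into the compact set $\supp r\times D_R$. This set is closed in $M$ and does not contain $H(t,u)$. Hence $H'=H$ near $(t,u)$.

Next, $H'$ is proper over $W_{i-1}$. Indeed, let $C\subset M_{W_{i-1}}$ be compact. Then $T\cap C$ is compact, hence contained in $A\times D_R$ for some $R$ and some compact $A\subset O_i\cap W_{i-1}$. If $y\in\Omega$ and $H'(y)\in C$, then $H'(y)\in T\cap C$, and $H(y)\in A\times D_R$ because $|h|\le|h'|$. Therefore $H'^{-1}(C)$ is a closed subset of the compact set $H^{-1}(C\cup(A\times D_R))$.

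Finally suppose that $H'(t_m,u_m)$ converges to a point over $z\in B_i^\circ\ssm W_{i-1}$. Then $r(t_m)\to\infty$, while $\mu(t_m)\le|h'(t_m,u_m)|$ is bounded. Along a subsequence one of $\rho(t_m)$, $|h_0(t_m)|$ and $|h_1(t_m)|$ is bounded. Since $\rho$, $s_0$ and $s_1$ are proper and $z\in W$, in each case $(t_m)$ has a subsequence converging in $N$. Thus $H'$ is proper over $W_i$.
\end{proof}

\subsection{Trees}

\begin{definition}
A connected one-dimensional base $L$ is a {\em tree} if, for every chart $I$ and every $t\in I$, the two components of $I\ssm\{t\}$ lie in different components of $L\ssm\{t\}$.
\end{definition}

In a tree, a connected open set meets each chart in a connected set, possibly empty. For trees we gain one dimension in Lemma~\ref{lemgen}\,:

\begin{lemma}\label{lemtree}
Suppose $L$ is a tree. If $k\ge1$, there is a proper section on $N$. If $k\ge2$, any two proper sections $s_0$ and $s_1$ on $N$ are properly homotopic.
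\end{lemma}

\begin{proof}
Each $B_i^\circ\cap O$ is connected, so that $N$ is a finite union of intervals. The fibration is trivial over $N$, and a modification over a compact part of $N$ does not affect properness. By a partition of unity it is enough to construct the section, or the homotopy, near each open end of $N$. Let $(a,a+\delta)\subset N$ be such an end, with $a\in O\ssm W$.

Suppose a sequence $t_m$, tending to $a$ from the right in $O$, converges to a point $z\in B_i^\circ$. The interval $B_i^\circ\cap O$ then has $a$ as its left endpoint. As the change of coordinates is monotone, $t$ converges to $z$ as $t\to a^+$. Each $B_i^\circ$ contains at most one such point $z$. Hence there are finitely many of them, say $z_1,\dots,z_\nu$.

Trivialize $M$ over a chart containing $z_j$. For $t$ near $a$, let $\Delta_j(t,R)$ be the disc in $p^{-1}(t)$ that corresponds to $D_R$. Let $R(t)>0$ be a smooth function tending to $\infty$ as $t\to a^+$. A section or homotopy that avoids all the discs $\Delta_j(t,R(t))$ is proper at this end. Indeed, if a sequence of its values over points $t_m\to a$ converged in $M_W$, the limit would lie over some $z_j$, and the values would eventually be in $\Delta_j(t_m,R(t_m))$.

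In a trivialization over $(a,a+\delta)$ these discs are bounded locally uniformly in $t$. Hence they are avoided by a section $t\mapsto(f(t),0,\dots,0)$ with $f$ large. This proves the first statement.

Now let $k\ge2$. For fixed $R$ and for $t$ close enough to $a$, the discs $\Delta_j(t,R)$ are pairwise disjoint because $M$ is Hausdorff. They also miss $s_0(t)$ and $s_1(t)$ because these sections are proper. After decreasing $\delta$, we may therefore choose $R(t)$ growing so slowly that the $\Delta_j(t,R(t))$ have both properties on $(a,a+\delta)$. By isotopy extension, their complement is a trivial bundle over $(a,a+\delta)$. Its fiber is the complement of $\nu$ disjoint discs in $\R^k$, which is connected. Any two sections of this bundle are homotopic, which proves the second statement.
\end{proof}

\begin{remark}
For $k=2$ the strands $\Delta_j$, $s_0$ and $s_1$ may wind around one another infinitely often as $t\to a^+$. This does no harm, as we prescribe nothing about the homotopy at the other end of the interval.
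\end{remark}

\section{Extension of isomorphisms}\label{secext}

Let $M$ and $M'$ be $\R^k$-fibrations over $L$, and fix a formal isomorphism $c$ from $M$ to $M'$. An isomorphism $\Phi$ over an open set $W$ is {\em adapted} if $j\Phi$ is homotopic to $c|_{M_W}$ as a section of $J$. This property is preserved by isotopies of $\Phi$ over $W$.

\begin{proposition}\label{propext}
Let $W$, $B$ and $N$ be as in Section~\ref{secprop}, and suppose that any two proper sections $N\to M_W$ are properly homotopic. Let $\Phi$ be an adapted isomorphism over $W$ and $K\subset M_W$ a compact set. Then there is an adapted isomorphism over $W\cup B^\circ$ that coincides with $\Phi$ on $K$.
\end{proposition}

\begin{proof}
Set $Z=B\ssm W$, a compact subset of $O$. Identify $M_O$ with $O\times\R^k$ and let $s$ be the zero section. As $M_O$ is contractible, an isomorphism over $O$ is adapted as soon as it induces the same orientation of the fibers as $c$. Fix an adapted isomorphism $\Psi$ over $O$.

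We change $\Phi$ by three isotopies over $W$, each stationary on $K$, until it agrees with $\Psi$ near $M_Z$. The successive results are still denoted by $\Phi$. All the vector fields below are tangent to the fibers and have compact support in each fiber, so that their flows exist.

\paragraph{Agreement on the zero section\,:}
The sets $s(B^+)$ and $\Psi s(B^+)$ are compact. Hence $s$ and $\Phi^{-1}\Psi s$ are proper sections on $N$. Let $H(t,u)=(t,h(t,u))$ be a smooth proper homotopy from the first to the second.

The set of those $t$ for which $H(t,u)\in K$ for some $u$ is compact and disjoint from $Z$. Choose a smooth function $\chi:O\to[0,1]$, equal to $1$ on a neighborhood $O'$ of $Z$, whose support is contained in the interior of $B^+$ and avoids this set. Since $H$ is proper, the image of $(W\cap\supp\chi)\times[0,1]$ is closed in $M_W$. It is contained in the open set $M_{W\cap O}\ssm K$. Thus it has a neighborhood $S\subset M_{W\cap O}\ssm K$ that is closed in $M_W$.

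Set $\bar h(t,u)=h(t,\chi(t)u)$. Let $b$ be a smooth function on $\R^k$, supported in $D_1$ and equal to $1$ near $0$. For a sufficiently small positive smooth function $\e(t)$, the time-dependent vector field
\[
b\Big(\frac{v-\bar h(t,u)}{\e(t)}\Big)\,\frac{\partial\bar h}{\partial u}(t,u)
\]
vanishes outside $S$, so that it extends by zero to $M_W$. Its flow $\theta_u$ fixes $K$ and satisfies $\theta_us(t)=H(t,\chi(t)u)$. Replacing $\Phi$ by $\Phi\theta_1$, we obtain $\Phi s=\Psi s$ over $W\cap O'$.

\paragraph{Agreement near the zero section\,:}
Shrink $O'$ so that $O'\times D_1$ misses $K$. Over $W\cap O'$ the automorphism $g=\Psi^{-1}\Phi$ fixes the zero section. Choose homotopies $\alpha$ from $j\Phi$ to $c$ on $M_W$ and $\beta$ from $j\Psi$ to $c$ on $M_O$.

Using $\Psi$, identify the fiber of $J$ at $(t,0)$ with $\R^k\times GL_k(\R)$. Along the zero section over $W\cap O'$, the path $\alpha$ followed by the reverse of $\beta$ goes from $(0,dg_t(0))$ to $(0,I)$. With its ends fixed, it is homotopic to a smooth path of the form $(0,A_u(t))$.

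Let $g_u$ be a smooth path of automorphisms from $g$ to the identity that first runs through $v\mapsto g_t(wv)/w$, with $w$ decreasing from $1$ to $0$, and then through the linear maps $A_u(t)$. Multiply the vector field generating $g^{-1}g_u$ by $\chi'(t)b(v)$, where $\chi'$ has compact support in $O'$ and equals $1$ on a neighborhood $O''$ of $Z$. The product vanishes outside a compact subset of $M_O$ disjoint from $K$, so that it extends by zero to $M_W$.

Composing $\Phi$ with its flow gives an isotopy that equals $\Psi g_u$ near the zero section over $W\cap O''$. At the end of this isotopy we have $\Phi=\Psi$ near that part of the zero section. We redefine $\alpha$ as the reverse of the isotopy followed by the former $\alpha$. By the choice of $A_u$,
\begin{equation}\label{eqloop}
\alpha\ \text{and}\ \beta\ \text{are homotopic with fixed ends along}\ s(W\cap O'').
\end{equation}

\paragraph{Agreement on a large tube\,:}
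There is a positive continuous function $\e$ on $W\cap O''$ such that $\Phi=\Psi$ where $|v|\le\e(t)$. Apply Lemma~\ref{lemtube} to $M$ and $M'$, the latter trivialized by $\Psi$. We get $r$, supported in $O''$, and a tube $T$ such that $T\cap M_W$ and $\Psi(T)\cap M'_W$ are closed in $M_W$ and $M'_W$ and are disjoint from $K$ and $\Phi(K)$, respectively.

The function $r$ is finite on $W\cap O$. Take a smooth function $\tau\ge0$ on $W\cap O''$ with $e^{-\tau}r\le\e$. Take also a smooth function $\varphi$ on $M_{W\cap O}$, supported in $T$ and equal to $1$ where $r\ge1$ and $|v|\le r/2$. Let $\lambda_u$ be the flow of the radial field $\tau\varphi\,v\cdot\partial/\partial v$. Both $\lambda_u$ and $\Psi\lambda_u\Psi^{-1}$ extend by the identity to automorphisms over $W$. The isotopy
\[
(\Psi\lambda_u\Psi^{-1})\circ\Phi\circ\lambda_u^{-1}
\]
is stationary on $K$. It is also stationary near $s(W\cap O'')$, so that \eqref{eqloop} persists when $\alpha$ is redefined as before.

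If $r(t)\ge1$ and $|v|\le r(t)/2$, then $\lambda_1^{-1}(t,v)=(t,e^{-\tau(t)}v)$ is a point at which $\Phi=\Psi$. Hence, at the end of the isotopy, $\Phi=\Psi$ on $U\cap M_W$, where
\[
U=\{\,(t,v)\mid t\in B^\circ,\ r(t)>1,\ |v|<r(t)/2\,\}.
\]

\paragraph{Gluing\,:}
The set $U$ is open and contains every fiber over $B^\circ\ssm W$. Thus $\Phi$ on $M_W$ and $\Psi$ on $U$ define a local diffeomorphism $\Phi^+$ on $M_W\cup U=M_{W\cup B^\circ}$. It is bijective on each fiber and is therefore an isomorphism over $W\cup B^\circ$.

It remains to see that $\Phi^+$ is adapted. The set $U\cap M_W$ retracts by deformation onto its part of the zero section. By \eqref{eqloop} there is a family $\gamma_w$, $0\le w\le1$, of homotopies from $j\Phi^+$ to $c$ on $U\cap M_W$ with $\gamma_0=\alpha$ and $\gamma_1=\beta$. Let $w:M_W\cup U\to[0,1]$ be continuous, equal to $0$ near the complement of $U$ and to $1$ near the complement of $M_W$. Then $x\mapsto\gamma_{w(x)}(x)$, extended by $\alpha$ and $\beta$, is a homotopy from $j\Phi^+$ to $c$.
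\end{proof}

Combining this with the results of Section~\ref{secprop}, we obtain\,:

\begin{theorem}\label{thuniq}
Suppose that $k\ge q+2$, or that $L$ is a tree and $k\ge2$. Two $\R^k$-fibrations over $L$ are isomorphic over $L$ if and only if they are formally isomorphic.
\end{theorem}

\begin{proof}
Only the sufficiency needs a proof. Let $B_1,B_2,\dots$ be cells such that the $B_i^\circ$ cover $L$, and set $W_n=B_1^\circ\cup\dots\cup B_n^\circ$. Choose increasing sequences of compact sets $K_n\subset M_{W_n}$ and $K'_n\subset M'_{W_n}$ whose interiors cover $M$ and $M'$.

We start from $W_0=\emptyset$. Proposition~\ref{propext}, with Lemma~\ref{lemgen} or Lemma~\ref{lemtree}, gives adapted isomorphisms $\Phi_n$ over $W_n$ such that
\[
\Phi_{n+1}=\Phi_n\qquad\text{on}\ \ K_n\cup\Phi_n^{-1}(K'_n).
\]
The sequences $\Phi_n$ and $\Phi_n^{-1}$ are eventually constant near every point. Their limits are smooth and inverse to each other.
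\end{proof}

\section{Existence and classification}\label{secclass}

\begin{proposition}\label{propex}
Suppose that $k\ge q+1$, or that $L$ is a tree and $k\ge1$. For $Q$ and $E$ as in Section~\ref{secfib}, there is an $\R^k$-fibration over $L$ with an $E$-structure.
\end{proposition}

\begin{proof}
We first describe how to attach one cell. Let $M$, $W$, $B$ and $N$ be as in Section~\ref{secprop}. Suppose an $E$-structure $c$ on $M_W$ and a compact set $K\subset M_W$ are given. We extend $M_W$ over $W\cup B^\circ$, with an $E$-structure equal to $c$ on $K$.

By Lemma~\ref{lemgen} or Lemma~\ref{lemtree}, there is a smooth proper section $s$ on $N$. Set $X=W\cap B^\circ$ and trivialize $E$ over $Q_O$. Then $c$ trivializes $s^*V_M$ on $X$, and we approximate this trivialization by a smooth one. Lemma~\ref{lemloc} gives an isomorphism $\sigma:X\times\R^k\to M_X$ with $\sigma(t,0)=s(t)$ that induces it.

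Fix a complete Riemannian metric on $M_W$ and a proper smooth function $\rho\ge1$ on $N$. After multiplying $v$ by a small positive smooth function of $t$, we may assume that
\begin{equation}\label{eqdist}
\operatorname{dist}(\sigma(t,v),s(t))\le1\qquad\text{for}\ \ |v|\le\rho(t).
\end{equation}
We glue $B^\circ\times\R^k$ to $M_W$ by $\sigma$. Suppose that a sequence $(t_m,v_m)$ in $X\times\R^k$ converges to a point over $B^\circ\ssm W$. Then $t_m$ leaves every compact subset of $N$ and $v_m$ is bounded. By \eqref{eqdist} and the properness of $s$, the sequence $\sigma(t_m,v_m)$ does not converge in $M_W$. Hence the glued space is Hausdorff, and it is an $\R^k$-fibration over $W\cup B^\circ$.

A section of $Q$ over $O$ and the trivialization of $E$ define an $E$-structure on $B^\circ\times\R^k$. By the choice of $\sigma$, it is homotopic to $c$ along the zero section over $X$, hence on $X\times\R^k$. We interpolate between the two along this homotopy, using a cut-off function on the glued manifold, in such a way that $c$ is retained near $K$.

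Now let $B_1,B_2,\dots$ and $W_n$ be as in the proof of Theorem~\ref{thuniq}. Let $U_n$ be the union of the open balls of radius $1+1/n$ in the charts of $B_1,\dots,B_n$. We construct a fibration $M^n$ with an $E$-structure over $U_n$, starting from a product over $U_1$. Given $M^n$, we regard the $n$ balls forming $U_n$ as charts and the concentric closed balls of radius $1+1/(n+1)$ as cells. Attaching the $(n+1)$-st ball as above gives $M^{n+1}$.

Since $M^{n+1}_{W_n}=M^n_{W_n}$, the increasing union $M$ of the $M^n_{W_n}$ is Hausdorff and is an $\R^k$-fibration over $L$. Fix an exhaustion of each $M_{W_i}$ by compact sets, and at the $n$-th step let $K$ contain the $n$-th member of the exhaustion for every $i\le n$. Then the $E$-structures are eventually constant near each point and define an $E$-structure on $M$.
\end{proof}

Taking $Q=L$, we see that every base carries a fibration by Euclidean spaces. We fix one, $Q\to L$. For an $\R^k$-fibration $M$, let $e:Q\to M$ be a continuous map over $L$. The isomorphism class of $e^*V_M$ does not depend on $e$. Our main result is\,:

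\begin{theorem}\label{thclass}
Let $L$ be a base of dimension $q$ and let $k\ge q+2$. The assignment $M\mapsto e^*V_M$ is a bijection from the set of isomorphism classes over $L$ of $\R^k$-fibrations onto the set of isomorphism classes of real vector bundles of rank $k$ on $Q$.
\end{theorem}

\begin{proof}
Let $f:M\to Q$ be a continuous map over $L$. Then $ef$ and $fe$ are homotopic to the identity maps. If $e^*V_M\simeq e'^*V_{M'}$, then $V_M\simeq(e'f)^*V_{M'}$, so that $M$ and $M'$ are formally isomorphic. They are isomorphic by Theorem~\ref{thuniq}.

Given $E$ on $Q$, Proposition~\ref{propex} provides $M$ with $V_M\simeq f^*E$, and then $e^*V_M\simeq E$.
\end{proof}

\section{Foliations of contractible manifolds}\label{secP}

\paragraph{Codimension one\,:}
Let $M$ be a simply connected $n$-manifold with a foliation whose leaves are diffeomorphic to $\R^{n-1}$. We recall why the leaf space is a tree. The foliation is transversely orientable and has no holonomy. By Haefliger's theorem \cite{H}, a null-homotopic closed transversal forces some leaf to have non-trivial holonomy. Hence there is no closed transversal, and a transverse arc meets each leaf at most once. It follows that the leaves are closed and that $M$ is an $\R^{n-1}$-fibration over the leaf space $L$. As $M$ is simply connected, each leaf separates $M$, its two sides lying in different components. Thus $L$ is a tree.

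We also note that the total space of any $\R^k$-fibration over a tree is contractible. Indeed, order the cells so that each $B_{i+1}^\circ$ meets $W_i$. Then $W_i$ is connected and $W_i\cap B_{i+1}^\circ$ is an interval. By induction $M_{W_{i+1}}$ is the union of two contractible open sets with contractible intersection, hence is contractible. So is the increasing union of these sets.

We now have the theorem stated in \cite{P}, including the case $n=3$\,:

\begin{theorem}\label{thP}
Let $M$ and $M'$ be simply connected $n$-manifolds, $n\ge3$, with $C^\infty$ foliations whose leaves are diffeomorphic to $\R^{n-1}$. Every diffeomorphism between the leaf spaces is induced by a diffeomorphism $M\to M'$ that carries leaves to leaves. Moreover, the foliation of $M$ is diffeomorphic to the product of a foliation of $\R^2$ with $\R^{n-2}$.
\end{theorem}

\begin{proof}
We identify the two leaf spaces with one tree $L$ by the given diffeomorphism. As $M$ is contractible, the bundle $J$ has a section. Theorem~\ref{thuniq} gives the first statement.

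By Proposition~\ref{propex} there is an $\R$-fibration $P\to L$. The surface $P$ is contractible, hence diffeomorphic to $\R^2$. We conclude by applying the first statement to $M'=P\times\R^{n-2}$.
\end{proof}

\paragraph{Arbitrary codimension\,:}
The corresponding consequence of Theorem~\ref{thclass} is\,:

\begin{corollary}\label{corcontr}
Let $M\to L$ be an $\R^k$-fibration with $M$ contractible and $k\ge q+2$. Every $\R^k$-fibration over $L$ is isomorphic to $M$ over $L$, and $M$ is diffeomorphic to $\R^{q+k}$.
\end{corollary}

\begin{proof}
Take $Q=M$ in Theorem~\ref{thclass}. All vector bundles on $Q$ are trivial, which gives the first statement. If $q=1$, the second follows from Theorem~\ref{thP}.

Let $q\ge2$, and let $P$ be an $\R^{k-1}$-fibration over $L$ (Proposition~\ref{propex}). Then $M\simeq P\times\R$ and $\dim M\ge6$. By Stallings' theorem \cite{S}, a contractible manifold of dimension at least five of the form $P\times\R$ is diffeomorphic to a Euclidean space.
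\end{proof}

\section{An example}\label{secex}

We show that the bound in Theorem~\ref{thclass} cannot be improved. Let $2\le k\le q+1$ and set $m=k-1$.

\paragraph{The leaf space\,:}
In $\R^m$ take open balls $Y_1,Y_2,\dots$ that converge to $0$ and whose closures are pairwise disjoint and do not contain $0$. Set $Y=\bigcup Y_j$ and $X=\R^m\ssm\{0\}$.

Let $O_1$, $O_2$ and $O_3$ be copies of $\R^m$. We glue $O_1$ to $O_2$ along $X$, and $O_3$ to both along $Y$, by the identity maps. We denote the resulting base by $L$ and the three origins by $0_1$, $0_2$ and $0_3$.

\paragraph{Two fibrations\,:}
Choose diffeomorphisms $\psi_j:Y_j\to\R^m$. For $\kappa=-1$ or $\kappa=1/2$, define maps to $\R^k=\R\times\R^m$ by
\[
a(t)=(|t|^{-2},0)\quad\text{on}\ X,\qquad b(t)=(\kappa|t|^{-2},\psi_j(t))\quad\text{on}\ Y_j.
\]
Let $M_\kappa$ be obtained by gluing the products $O_i\times\R^k$, with fiber coordinates $v_i$, by
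\[
v_1=v_2+a(t)\quad\text{over}\ X,\qquad v_1=v_3+b(t)\quad\text{over}\ Y.
\]
We have $|a|\to\infty$ as $t\to0$. Also $|b|$ and $|b-a|$ tend to $\infty$ when $t\in Y$ tends to a boundary point of $Y$, whether that point is $0$ or lies on some $\partial Y_j$. Hence $M_\kappa$ is Hausdorff, and it is an $\R^k$-fibration over $L$. The gluing maps are translations, so that $V_{M_\kappa}$ is trivial.

Set $d=q-m$ and consider the $\R^k$-fibrations $M_\kappa\times\R^d\to L\times\R^d$.

\begin{theorem}\label{thex}
The foliations of $M_{-1}\times\R^d$ and $M_{1/2}\times\R^d$ have leaves diffeomorphic to $\R^k$, the same $q$-dimensional leaf space and trivial tangent bundles. No homeomorphism carries one to the other.
\end{theorem}

\begin{proof}
Non-separated points of $L\times\R^d$ have the same projection to $\R^m\times\R^d$. Hence the triples of distinct, pairwise non-separated points are exactly the triples $x_i=(0_i,y)$, $i=1,2,3$, with $y\in\R^d$. Let $\Sigma$ be their union.

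Every neighborhood of $x_1$ contains $U\ssm\Sigma$ for some neighborhood $U$ of $x_2$, and vice versa. This fails for the pairs that include $x_3$. Thus a homeomorphism of $L\times\R^d$ permutes the triples and sends third members to third members. Consequently the following property of a fibration is invariant under homeomorphisms that carry leaves to leaves\,:
\begin{itemize}
\item[$(*)$] For some triple there are continuous sections $s_i$ near $x_i$, and a homotopy of sections from $s_1$ to $s_2$ over $U\ssm\Sigma$, for a neighborhood $U$ of $x_1$, whose image is disjoint from that of $s_3$.
\end{itemize}

For $\kappa=-1$ the property holds. Take the sections $v_i=0$ and the homotopy $v_1=ua(t)$, $0\le u\le1$. The first coordinate is non-negative on the homotopy, while that of $b$ is negative.

Suppose $(*)$ holds for $\kappa=1/2$. Restricting to a fixed $y$, we may assume that $d=0$. Write $s_i$ as $v_i=w_i(t)$, with $|w_i|\le R$ near $0$. Write the homotopy as $v_1=\Gamma(t,u)$, so that
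\[
\Gamma(t,0)=w_1(t),\qquad\Gamma(t,1)=a(t)+w_2(t).
\]
Take $j$ so large that $\Gamma$ and the $w_i$ are defined on the closure of $Y_j$, and that $|w_i|\le R$ and $|t|^{-2}>4R$ there. By assumption, the map
\[
G(t,u)=\Gamma(t,u)-b(t)-w_3(t)
\]
has no zero on $Y_j\times[0,1]$.

The first coordinate of $G$ is negative for $u=0$ and positive for $u=1$. As $\Gamma$ is bounded on $\overline{Y_j}\times[0,1]$, the last $m$ coordinates of $G$ differ from $-\psi_j(t)$ by a bounded map. Use $\psi_j$ as coordinates on $Y_j$ and consider the box $[0,1]\times[-S,S]^m$ with $S$ large. Each coordinate of $G$ has opposite signs on the corresponding pair of faces. By the Poincar\'e--Miranda theorem $G$ has a zero in the box, which is a contradiction.
\end{proof}

\begin{remark}
For $q=1$ and $k=2$ we get two $3$-manifolds foliated by planes, with the same leaf space, that are distinguished by whether a third branch passes between two others infinitely often. Here $O_3$ meets $O_1$ in infinitely many intervals, which cannot happen in a tree. Thus simple connectivity cannot be dropped from Theorem~\ref{thP} when $n=3$, even for foliations with trivial tangent bundle. By Theorem~\ref{thclass}, no such example exists in codimension one when $n\ge4$.
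\end{remark}

\end{document}
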